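\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Weak-strong $\slt$-actions for finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaetz and Gao proved that the weak order on the symmetric group is
strongly Sperner, using an action of $\slt$ that goes up in the weak
order and down in the strong order. We classify such actions for all
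finite Coxeter groups, when a weak cover is labeled according to its
simple reflection. For irreducible groups of rank at least three, the
action of Gaetz and Gao is the only one, up to scaling and the diagram
automorphism. In simply-laced types we obtain the same conclusion for
arbitrary positive labelings of the two orders.
\end{abstract}

\maketitle

\section{Introduction}

Representations of $\slt$ are among the most effective tools for
bounding antichains in a graded poset. Stanley \cite{St1} used the hard
Lefschetz theorem to show that the strong order of a Weyl group is
strongly Sperner, and Proctor \cite{Pr} isolated the role played by a
pair of operators $U,D$ generating $\slt$. Bj\"orner \cite{Bj} raised
the corresponding problem for the weak order, which has far fewer
covers.

For the symmetric group, Stanley \cite{St2} proposed the operator $U$
that gives the weak cover $(v,vs_i)$ the label $i$. Gaetz and Gao
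\cite{GG} completed it to an action of $\slt$ by an operator $D$ that
follows the covers of the \emph{strong} order, and so solved
Bj\"orner's problem in type $A$. Hamaker, Pechenik, Speyer and Weigandt
\cite{HPSW} then interpreted this action by derivatives of Schubert
polynomials. Gaetz and Gao conjectured that the weak order of every
finite Coxeter group is strongly Sperner. This raises the question of
which groups carry a similar pair of operators.

There is some reason to expect many such pairs. Lam and Shimozono
\cite{LS} labeled the weak and strong orders of a Kac-Moody Weyl group
so that the commutator of the two operators is a scalar, obtaining dual
graded graphs in the sense of Fomin \cite{Fo}. Their construction is
uniform in type, and its weak labels, like Stanley's, depend only on
the simple reflection.

In this article we determine all actions of $\slt$ of this form on a
finite Coxeter group (Theorem \ref{T:main}). We allow an arbitrary
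complex label on every strong cover. The answer is rigid: an
irreducible group of rank at least three carries such an action only
if it is a symmetric group, and then Stanley's labels are forced up to
a scalar and reversal.

The proof is local. Alternating sums over the squares and hexagons of
the weak order give equations that do not involve the rest of the
Coxeter diagram. In a parabolic subgroup of type $A_3$ these equations
force the three weak labels to form a nonconstant arithmetic
progression, which cannot happen along all three paths through a
branch node. In types $B_3$ and $H_3$ the equations are inconsistent.

We then relax the hypotheses in two directions. In simply-laced types
we allow an arbitrary positive label on each cover of either order
(Theorem \ref{T:positive}). We also show that replacing the $\slt$
relation by an arbitrary sequence of differential coefficients gives
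nothing new in rank at least four, except possibly in type $D_4$
(Proposition \ref{P:linear}).

We neither prove nor disprove the conjecture of Gaetz and Gao. The
existence of an action is sufficient for the strong Sperner property
but not necessary: the conjecture was checked by computer in rank at
most four \cite{GG}, whereas types $B_3$, $H_3$, $B_4$, $D_4$, $F_4$
and $H_4$ are excluded by Theorem \ref{T:main}. What we show is that a
proof in the remaining types needs operators of a different form.

\section{Operators on the weak and strong orders}

\subsection{Labelings}
Let $(W,S)$ be a finite Coxeter system with length function $\ell$, and
let $N$ be the length of its longest element. We write $m(s,t)$ for the
order of $st$ and $W_J$ for the subgroup generated by $J\subset S$. We
use \cite{BB,H} as general references, and recall that the Coxeter
diagram of $W$ is a forest. The symbols $<$ and $\lessdot$ denote the
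strong (Bruhat) order and its covers. We call $s\in S$ an
\textit{ascent} of $v$ if $vs>v$, and a \textit{descent} otherwise. The
covers of the (right) weak order are the pairs $(v,vs)$ with $s$ an
ascent of $v$.

A \textit{labeling} assigns a number $\kappa(v,vs)\in\C^\times$ to each
weak cover and a number $\mu(x,y)\in\C$ to each strong cover
$x\lessdot y$. It defines linear operators on $\C W$ by
\begin{equation*}
U(v)=\sum_{s:\,vs>v}\kappa(v,vs)\,vs,\qquad
D(y)=\sum_{x\lessdot y}\mu(x,y)\,x.
\end{equation*}
We say that $(U,D)$ is an \textit{$\slt$-pair} if
\begin{equation}\label{E:sl2}
(DU-UD)\,v=(N-2\ell(v))\,v\qquad\text{for all $v\in W$.}
\end{equation}
In this case $U$, $D$ and the operator $v\mapsto(2\ell(v)-N)v$ satisfy
the relations of the standard generators $e,f,h$ of $\slt$, and the
weak order is strongly Sperner \cite{Pr}. For
$k=(k_s)\in(\C^\times)^S$, let $U_k$ be the operator with labels
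$\kappa(v,vs)=k_s$.

\begin{remark}\label{R:unique}
In an $\slt$-pair, $U$ determines $D$. Indeed, the difference of two
choices is a vector of weight $-2$ in the finite-dimensional
$\slt$-module $\mathrm{End}(\C W)$ that is killed by $e$, and hence is
zero. Also, nothing is lost by requiring $k_s\ne0$, since
\eqref{E:sl2} implies $U^N(\id)\neq0$.
\end{remark}

\begin{ex}\label{X:GG}
Let $W=S_n$, with permutations in one-line notation, so that right
multiplication by $s_i$ exchanges the letters in positions $i$ and
$i+1$. Write $k_i$ for $k_{s_i}$, and take $k_i=i$. If $x\lessdot y$
differ by exchanging the letters $i<j$, let $\mu(x,y)=1+2R$, where $R$
is the number of letters $l$ with $i<l<j$ that lie to the right of
both. Then $(U_k,D)$ is an $\slt$-pair \cite[Section 2]{GG}.
\end{ex}

\begin{thm}\label{T:main}
Let $W$ be an irreducible finite Coxeter group and let
$k\in(\C^\times)^S$. Then $U_k$ belongs to an $\slt$-pair if and only
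if one of the following holds.
\begin{enumerate}
\item $W$ has rank one.
\item $S=\{s,t\}$, and $m(s,t)$ is even or $k_s+k_t\ne0$.
\item $W=S_n$ with $n\ge4$, and $(k_1,\dotsc,k_{n-1})$ is a multiple of
$(1,2,\dotsc,n-1)$ or of $(n-1,\dotsc,2,1)$.
\end{enumerate}
\end{thm}

The proof is completed in Section \ref{S:class}, where reducible groups
are also treated.

\subsection{Off-diagonal terms}
We use the lifting property \cite[Proposition 2.2.7]{BB}: if $x<y$ and
$s$ is an ascent of $x$ and a descent of $y$, then $x\le ys$ and
$xs\le y$. The matching of terms in the next proof is the one used by
Lam and Shimozono \cite[Theorem 2.3]{LS}. We need in addition that the
terms can only cancel in pairs.

\begin{lem}\label{L:offdiag}
The operator $DU-UD$ is diagonal in the basis $W$ if and only if
\begin{equation}\label{E:parallel}
\kappa(y,ys)\,\mu(xs,ys)=\kappa(x,xs)\,\mu(x,y)
\end{equation}
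whenever $x\lessdot y$ and $s$ is an ascent of both $x$ and $y$.
\end{lem}

\begin{proof}
Let $u\ne v$ have the same length. The coefficient of $u$ in
$(DU-UD)v$ is
\begin{equation*}
\sum_{s\in A}\kappa(v,vs)\,\mu(u,vs)-\sum_{s\in B}\kappa(us,u)\,\mu(us,v),
\end{equation*}
where $A=\{s\mid vs>v,\ u\lessdot vs\}$ and
$B=\{s\mid us<u,\ us\lessdot v\}$.

Let $s\in A$. If $us>u$, then lifting gives $u\le v$, which is false.
So $us<u$, and lifting applied to $us<vs$ gives $us\lessdot v$.
Conversely let $s\in B$. If $vs<v$, then lifting again gives $u\le v$.
So $vs>v$, and lifting gives $u\lessdot vs$. Thus $A=B$.

Suppose that $A$ contains two elements $s\neq t$. Then
$v=us\rho=ut\rho'$ for reflections $\rho,\rho'$, so that
$ts=\rho'\rho$. In the reflection representation, the fixed space of a
product of two distinct reflections is the intersection of their
hyperplanes. Hence $\rho$ fixes every vector fixed by $W_{\{s,t\}}$,
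and so $\rho\in W_{\{s,t\}}$ by \cite[Theorem 1.12]{H}. Therefore $u$
and $v$ lie in one coset of $W_{\{s,t\}}$. But $u$ is its longest
element and $v$ is its shortest, contradicting $\ell(u)=\ell(v)$.

So each sum has at most one term. Putting $x=us$ and $y=v$ gives
\eqref{E:parallel}, and every triple $(x,y,s)$ of the statement arises
in this way.
\end{proof}

\subsection{Squares and hexagons}\label{S:local}
From here to the end of Section \ref{S:rank3}, suppose that $(U_k,D)$
is an $\slt$-pair. Then \eqref{E:parallel} becomes
\begin{equation}\label{E:P}
\mu(xs,ys)=\mu(x,y).
\end{equation}
An \textit{edge of type $s$} is a pair $\{v,vs\}$. Its \textit{label}
is the value of $\mu$ on the corresponding cover. Define
\begin{equation*}
g_s(v)=\begin{cases}
\mu(v,vs)&\text{if $vs>v$,}\\
-\mu(vs,v)&\text{if $vs<v$.}
\end{cases}
\end{equation*}
The diagonal part of \eqref{E:sl2} reads
\begin{equation}\label{E:diag}
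\sum_{s\in S}k_s\,g_s(v)=N-2\ell(v).
\end{equation}

For $s\ne t$, a coset $xW_{\{s,t\}}$ is a polygon with $2m(s,t)$ edges.
Its \textit{bottom} edges are the two containing its shortest element,
its \textit{top} edges are the two containing its longest element, and
the others are \textit{middle} edges.

\begin{lem}\label{L:opposite}
A bottom edge of a polygon has the same label as the top edge opposite
to it. In particular, if $s\neq t$ commute, then $g_s(vt)=g_s(v)$ for
all $v\in W$.
\end{lem}

\begin{proof}
Let $x$ be the shortest element, let $m=m(s,t)$, and let
$z_j=tst\dotsm$ with $j$ factors. For $0\le j\le m-2$, the last letter
of $z_{j+1}$ is an ascent of both $xz_j$ and $xsz_j$. Applying
\eqref{E:P} repeatedly gives $\mu(x,xs)=\mu(xz_{m-1},xsz_{m-1})$.
\end{proof}

Suppose $m(s,t)=3$, so that the polygon is a hexagon. It has one middle
edge of each type. Its \textit{defect} $d_s$ is the label of the middle
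edge of type $s$, minus the sum of the labels of the two bottom edges.
The defect $d_t$ is defined in the same way.

\begin{prop}\label{P:local}\
\begin{enumerate}
\item If $a,c$ are distinct neighbors of $b$ in the Coxeter diagram,
then for all $v\in W$,
\begin{equation}\label{E:square}
g_b(v)-g_b(va)-g_b(vc)+g_b(vac)=0.
\end{equation}
\item The defects of every hexagon satisfy
\begin{equation}\label{E:hex}
k_sd_s+k_td_t=-1.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
For (1), note that $a$ and $c$ commute, and take the alternating sum of
\eqref{E:diag} over $vW_{\{a,c\}}$. The right side sums to zero. Since
the diagram is a forest, every $s\ne b$ commutes with an element of
$\{a,c\}\setminus\{s\}$. By Lemma \ref{L:opposite} the terms $g_s$ then
cancel, and we are left with $k_b$ times \eqref{E:square}.

For (2), let $x$ be the shortest element of the hexagon. Sum
\eqref{E:diag} over $v=xz$, for $z\in W_{\{s,t\}}$, with signs
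$(-1)^{\ell(z)}$. The right side gives $-2(0-2+4-3)=2$. Every generator
other than $s,t$ commutes with $s$ or with $t$, so its terms cancel. An
edge of the hexagon with type $r$, label $\mu$ and lower end $xz$
contributes $2(-1)^{\ell(z)}k_r\mu$. By Lemma \ref{L:opposite}, the
bottom edge and the top edge of a given type together carry the two
bottom labels. The left side is therefore $-2(k_sd_s+k_td_t)$.
\end{proof}

\section{Parabolic subgroups of rank three}\label{S:rank3}

In this section $J=\{a,b,c\}\subset S$, where $m(a,b)=3$, $m(a,c)=2$
and $m(b,c)\in\{3,4,5\}$.

\subsection{Type $A_3$}
Let $m(b,c)=3$. Identify a coset $xW_J$ with $S_4$, so that its
shortest element is $1234$ and $(a,b,c)=(s_1,s_2,s_3)$.

Consider a hexagon of type $\{s_p,s_{p+1}\}$ in a symmetric group. It
permutes three letters $i<j<l$ occupying consecutive positions, and
both of its middle edges exchange $i$ and $l$. On the middle edge of
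type $s_p$ the letter $j$ is to the right of the pair, and on the other
it is to the left. We accordingly write $d^R=d_{s_p}$ and
$d^L=d_{s_{p+1}}$.

\begin{prop}\label{P:A3}
There is a number $d\ne0$ such that $k_b-k_a=k_c-k_b=1/d$. Every
hexagon in $xW_J$ has $d^R=d$ and $d^L=-d$.
\end{prop}

\begin{proof}
Consider an edge that exchanges adjacent letters $i<j$. By Lemma
\ref{L:opposite}, its label does not change when we permute the letters
on one side of the pair, or move across the pair a letter that is
smaller than $i$ or larger than $j$. So the label depends only on $i$,
$j$ and the sides on which the letters $i+1,\dotsc,j-1$ lie. We record
these sides as superscripts. For instance, $\mu_{14}^{LR}$ is the label
of the edge $\{2143,2413\}$.

Equation \eqref{E:square} at $v=1234$, $3412$, $1324$, $2413$ and
$1423$ gives, in this order,
\begin{align*}
\mu_{13}^L+\mu_{24}^R&=\mu_{23}+\mu_{14}^{LR},\\
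\mu_{13}^R+\mu_{24}^L&=\mu_{23}+\mu_{14}^{RL},\\
\mu_{14}^{RL}&=\mu_{12}+\mu_{23}+\mu_{34},\\
\mu_{14}^{LR}&=\mu_{12}+\mu_{23}+\mu_{34},\\
\mu_{13}^R-\mu_{12}&=\mu_{24}^R-\mu_{34}.
\end{align*}
Put $d=\mu_{13}^R-\mu_{12}-\mu_{23}$. These equations yield
\begin{equation*}
\mu_{24}^R=\mu_{23}+\mu_{34}+d,\quad
\mu_{13}^L=\mu_{12}+\mu_{23}-d,\quad
\mu_{24}^L=\mu_{23}+\mu_{34}-d.
\end{equation*}
Thus the four hexagons permuting the letters $1,2,3$ or $2,3,4$ have
$d^R=d$ and $d^L=-d$. Applying \eqref{E:hex} to the two that permute
$1,2,3$, we obtain
\begin{equation}\label{E:progression}
(k_a-k_b)\,d=(k_b-k_c)\,d=-1.
\end{equation}

Four hexagons remain. The two permuting $1,2,4$ or $1,3,4$ in the first
three positions have, respectively,
\begin{equation*}
d^L=\mu_{14}^{LR}-\mu_{12}-\mu_{24}^R=-d,\qquad
d^L=\mu_{14}^{RL}-\mu_{13}^R-\mu_{34}=-d.
\end{equation*}
The two permuting these letters in the last three positions have
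\begin{equation*}
d^R=\mu_{14}^{RL}-\mu_{12}-\mu_{24}^L=d,\qquad
d^R=\mu_{14}^{LR}-\mu_{13}^L-\mu_{34}=d.
\end{equation*}
In each case \eqref{E:hex} determines the other defect, and
\eqref{E:progression} shows that it has the stated value.
\end{proof}

\begin{cor}\label{C:branch}
$W$ has no standard parabolic subgroup of type $D_4$.
\end{cor}

\begin{proof}
Let $b$ be the branch node, with neighbors $a_1,a_2,a_3$, and put
$\epsilon_i=k_{a_i}-k_b$. By Proposition \ref{P:A3}, $\epsilon_1\neq0$
and $\epsilon_1=-\epsilon_2=\epsilon_3=-\epsilon_1$, which is
impossible.
\end{proof}

\subsection{Types $B_3$ and $H_3$}
Let $m(b,c)\in\{4,5\}$. We work inside $W_J$, acting on $\R^3$ with
simple roots $\al_a,\al_b,\al_c$. Its reflecting planes cut the unit
sphere into triangles indexed by $W_J$, and each side of a triangle has
length less than $\pi/2$. An edge $\{v,vs\}$ corresponds to the common
side of two triangles. This is an arc of the great circle
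$(v\al_s)^\perp$, and we give it the type and the label of the edge.

A polygon corresponds to a vertex of the triangulation, and opposite
edges of the polygon correspond to the two arcs of one circle that meet
at that vertex. The roots orthogonal to the vertex form a rank two
subsystem $\Psi$, which is shared only with the antipodal vertex.
Following Reading \cite{Re}, we call a positive root \textit{basic} in
$\Psi$ if it belongs to the simple system determined by the positive
roots of $\Psi$. The bottom edges of the polygon lie on the circles of
the two basic roots. Thus Lemma \ref{L:opposite} says:
\begin{equation}\label{E:basic}
\parbox{0.82\textwidth}{the label along $\gamma^\perp$ does not change
at a vertex in whose subsystem $\gamma$ is basic.}
\end{equation}

By an \textit{$A_2$-subsystem} we mean the subsystem of a hexagon.
There are $|W_J|/12$ of them, that is, $4$ in type $B_3$ and $10$ in
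type $H_3$. Each has three positive roots, all conjugate to $\al_a$,
and there are respectively $6$ and $15$ positive roots conjugate to
$\al_a$. Hence each such root lies in exactly two $A_2$-subsystems.

\begin{lem}\label{L:chain}
There are distinct positive roots $\gamma_0,\gamma_1,\dotsc,\gamma_p$,
with $p\geq 2$ and
\begin{equation*}
\gamma_0=\al_b,\qquad \gamma_1=\al_a,\qquad \gamma_p=\al_a+\al_b,
\end{equation*}
such that for $1\le i\le p$, the roots $\gamma_{i-1}$ and $\gamma_i$
are the basic roots of an $A_2$-subsystem $\Psi_i$.
\end{lem}

\begin{proof}
The angle $2\pi/3$ does not occur in types $A_1\times A_1$, $B_2$ or
$I_2(5)$. So it suffices to give a sequence in which consecutive roots
make this angle.

In type $B_3$ let $\al_a=e_3-e_2$, $\al_b=e_2-e_1$ and $\al_c=e_1$, and
take
\begin{equation*}
e_2-e_1,\quad e_3-e_2,\quad e_2+e_1,\quad e_3-e_1.
\end{equation*}
In type $H_3$ let $\phi=(1+\sqrt5)/2$, and give the roots squared
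length $2$. Then $(\al_a,\al_b)=-1$, $(\al_b,\al_c)=-\phi$ and
$(\al_a,\al_c)=0$. Take
\begin{equation*}
\al_b,\quad \al_a,\quad \al_b+\phi\al_c,\quad
\phi\al_a+\phi\al_b+\al_c,\quad \phi\al_b+\phi\al_c,\quad \al_a+\al_b.
\end{equation*}
The third, fourth and fifth vectors are the roots $c(\al_b)$,
$ab(\al_c)$ and $cb(\al_c)$. Using $\phi^2=\phi+1$, one finds that all
consecutive inner products equal $-1$.
\end{proof}

\begin{prop}\label{P:BH}
$W$ has no standard parabolic subgroup of type $B_3$ or $H_3$.
\end{prop}

\begin{proof}
We show that no labels on the edges of $W_J$ satisfy \eqref{E:basic},
\eqref{E:square} and \eqref{E:hex}.

The longest element of $W_J$ acts as $-1$. Left multiplication by it
preserves the types of edges, exchanges bottom edges with top edges,
and sends middle edges to middle edges. It therefore transforms a
solution of the three conditions into another solution. The conditions
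are affine-linear, so by averaging we may assume that antipodal arcs
have equal labels.

Let $\Psi$ be an $A_2$-subsystem and $\gamma\in\Psi$ a positive root.
At either vertex of $\Psi$, the circle $\gamma^\perp$ has one arc of
type $a$ and one of type $b$. Call their labels $\nu_a(\Psi,\gamma)$
and $\nu_b(\Psi,\gamma)$. They are equal when $\gamma$ is basic in
$\Psi$. If $\beta,\beta'$ are the basic roots, put
\begin{equation*}
\sigma(\Psi)=\nu_b(\Psi,\beta+\beta')-\nu_b(\Psi,\beta)-\nu_b(\Psi,\beta').
\end{equation*}

For an edge $v<va$, define its \textit{jump} to be $g_b(va)-g_b(v)$.
Let $x$ be the shortest element of a hexagon with subsystem $\Psi$, let
$\beta=x\al_a$ and $\beta'=x\al_b$, and abbreviate
$\nu_b(\Psi,\cdot)$ to $\nu_b(\cdot)$. The three edges of type $a$ in
the hexagon have the following roots and jumps.
\begin{center}
\begin{tabular}{c|c|c}
edge & root & jump\\ \hline
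$\{x,xa\}$ & $\beta$ & $\nu_b(\beta+\beta')-\nu_b(\beta')$\\
$\{xb,xba\}$ & $\beta+\beta'$ & $\nu_b(\beta)+\nu_b(\beta')$\\
$\{xab,xaba\}$ & $\beta'$ & $\nu_b(\beta+\beta')-\nu_b(\beta)$
\end{tabular}
\end{center}
So the jump of the edge with root $\gamma$ is
$\nu_b(\Psi,\gamma)+\varepsilon(\Psi,\gamma)\sigma(\Psi)$, where
$\varepsilon(\Psi,\gamma)$ is $1$ if $\gamma$ is basic in $\Psi$ and
$-1$ otherwise.

The other end of this arc is the vertex of a square of type $\{a,c\}$.
There $\gamma^\perp$ continues along a second arc of type $a$, to the
vertex of another hexagon. The two arcs have total length less than
$\pi$, so the subsystem $\Psi'$ of this hexagon is the other
$A_2$-subsystem containing $\gamma$. The two arcs have the same label
by \eqref{E:basic} and the same jump by \eqref{E:square}. Hence
\begin{align}
\nu_a(\Psi,\gamma)&=\nu_a(\Psi',\gamma),\label{E:samelabel}\\
\nu_b(\Psi,\gamma)+\varepsilon(\Psi,\gamma)\,\sigma(\Psi)
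&=\nu_b(\Psi',\gamma)+\varepsilon(\Psi',\gamma)\,\sigma(\Psi').
\label{E:samejump}
\end{align}
If $\gamma$ is basic in both subsystems, then \eqref{E:samelabel} gives
$\nu_b(\Psi,\gamma)=\nu_b(\Psi',\gamma)$, and so
$\sigma(\Psi)=\sigma(\Psi')$. Applying this to the roots
$\gamma_1,\dotsc,\gamma_{p-1}$ of Lemma \ref{L:chain}, we get
\begin{equation}\label{E:plus}
\sigma(\Psi_1)=\sigma(\Psi_p).
\end{equation}

Now take $\gamma=\al_a+\al_b$. Its two $A_2$-subsystems are $\Psi_1$
and $\Psi_p$. If $\gamma$ is a combination of two other positive roots
with positive coefficients, then both lie in the span of $\al_a$ and
$\al_b$. So $\gamma$ is basic in every rank two subsystem containing
it, except $\Psi_1$. By \eqref{E:basic}, the label is constant on each
of the two half-circles into which the vertices of $\Psi_1$ cut
$\gamma^\perp$. These half-circles are antipodal, so the label is
constant on all of $\gamma^\perp$.

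This has two consequences. First, \eqref{E:samejump} gives
$-\sigma(\Psi_1)=\sigma(\Psi_p)$, so that $\sigma(\Psi_1)=0$ by
\eqref{E:plus}. Second, both defects of the hexagon $W_{\{a,b\}}$ are
equal to $\sigma(\Psi_1)$. Equation \eqref{E:hex} for this hexagon now
reads $0=-1$.
\end{proof}

\section{The classification}\label{S:class}

We prove Theorem \ref{T:main}. In rank one, take $\mu(\id,s)=1/k_s$. An
irreducible finite Coxeter group of rank at least three that is not of
type $A$ has a standard parabolic subgroup of type $D_4$, $B_3$ or
$H_3$, so it is excluded by Corollary \ref{C:branch} or Proposition
\ref{P:BH}. Two cases remain.

\subsection{Type $I_2(m)$}
Let $S=\{s,t\}$ and $N=m=m(s,t)\ge3$. Every strong cover either has the
form $(x,rx)$ with $r\in S$, or is a middle edge of the polygon $W$,
and not both. The two ends of a middle edge have no common ascent. So
\eqref{E:P} places no condition on the middle edges, and says exactly
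that $\mu(x,rx)$ depends only on $r$. Put $p=\mu(\id,s)$ and
$q=\mu(\id,t)$.

Consider the maximal weak chain that starts with $s$, and let $F_j$ be
the product $\kappa\mu$ on its $j$-th edge. Equation \eqref{E:diag} at
its interior vertices says that $F_{j+1}-F_j=m-2j$ for
$1\le j\le m-1$. The right sides sum to zero, so these equations can be
solved for the middle labels if and only if $F_m=F_1=k_sp$. By Lemma
\ref{L:opposite}, $F_m=k_sq$ if $m$ is odd and $F_m=k_tq$ if $m$ is
even. The condition is thus $p=q$ for odd $m$ and $k_sp=k_tq$ for even
$m$. The other chain gives the same condition.

The equation at $\id$ is $k_sp+k_tq=m$, and the equation at the longest
element follows from the others. These conditions can be satisfied if
and only if $m$ is even or $k_s+k_t\ne0$.

\subsection{Type $A_{n-1}$}
Let $n\ge4$. The vectors $k$ in Theorem \ref{T:main}(3) occur, by
Example \ref{X:GG}, the diagram automorphism, and the rescaling
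$(U,D)\mapsto(\delta U,\delta^{-1}D)$.

Conversely, let $(U_k,D)$ be an $\slt$-pair. Every hexagon lies in a
coset of a standard parabolic subgroup of type $A_3$. By Proposition
\ref{P:A3}, the $k_i$ form an arithmetic progression with difference
$1/d$, and every hexagon has $d^R=d$ and $d^L=-d$. Extend the
progression by terms $k_0$ and $k_n$. We must show that $k_0=0$ or
$k_n=0$.

Choose numbers $\la(1),\dotsc,\la(n)$ with
$\la(i+1)-\la(i)=\mu(\id,s_i)$. We claim that an edge exchanging the
letters $i<j$ has label
\begin{equation}\label{E:labelA}
\la(j)-\la(i)+d\,(R-L),
\end{equation}
where $R$ and $L$ count the letters $l$ with $i<l<j$ that lie to the
right and to the left of the pair. The numbers \eqref{E:labelA} are
correct on the edges at $\id$, satisfy Lemma \ref{L:opposite}, and have
$d^R=d$ and $d^L=-d$. These properties determine all labels, by
induction on the length of the lower end $v$ of an edge $\{v,vs\}$.
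Indeed, if $v\ne\id$, choose a descent $t$ of $v$. Then the edge is a
top edge of $vW_{\{s,t\}}$ or a middle edge of a hexagon, and its label
is determined by those of the bottom edges. This proves the claim.

For $v=v_1\dotsm v_n$ and $1\le p\le n$, put
\begin{equation*}
\Theta_p=\la(v_p)+\frac d2\Bigl(\sum_{q>p}\sgn(v_p-v_q)
-\sum_{q<p}\sgn(v_p-v_q)\Bigr).
\end{equation*}
In the difference $\Theta_{i+1}-\Theta_i$, the terms comparing $v_i$
with $v_{i+1}$ cancel. Another letter contributes only if its value
lies between $v_i$ and $v_{i+1}$. Comparison with \eqref{E:labelA}
gives $g_{s_i}(v)=\Theta_{i+1}-\Theta_i$. Moreover
\begin{equation*}
\sum_{p=1}^n\Theta_p=\sum_{i=1}^n\la(i)+d\,(2\ell(v)-N).
\end{equation*}
Summing by parts, we find
\begin{align*}
\sum_{i=1}^{n-1}k_i\,g_{s_i}(v)
&=-\frac1d\sum_{p=1}^n\Theta_p-k_0\Theta_1+k_n\Theta_n\\
&=N-2\ell(v)-\frac1d\sum_{i=1}^n\la(i)-k_0\Theta_1+k_n\Theta_n.
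\end{align*}
By \eqref{E:diag}, $k_0\Theta_1-k_n\Theta_n$ is independent of $v$. Now
\begin{equation*}
\Theta_1=\la(v_1)+d\Bigl(v_1-\frac{n+1}2\Bigr),\qquad
\Theta_n=\la(v_n)-d\Bigl(v_n-\frac{n+1}2\Bigr),
\end{equation*}
and $(v_1,v_n)$ is an arbitrary pair of distinct letters. Since
$n\geq3$, both $k_0(\la(i)+di)$ and $k_n(\la(i)-di)$ are independent of
$i$. If $k_0k_n\ne0$, then $2di$ is independent of $i$, contradicting
$d\ne0$. This completes the proof of Theorem \ref{T:main}. \qed

\begin{remark}
For $W=W_1\times W_2$, the operator $U_k$ belongs to an $\slt$-pair if
and only if the corresponding operators on $W_1$ and $W_2$ do. In one
direction take the tensor product. In the other, restrict the labels
to $W_1$. By Lemma \ref{L:opposite}, the terms of \eqref{E:diag} coming
from the generators of $W_2$ are constant on $W_1$. So the analogue of
\eqref{E:diag} holds on $W_1$ up to an additive constant, and summing
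over $W_1$ shows that the constant is zero.
\end{remark}

\section{More general labelings}

\subsection{Positive labelings in simply-laced types}
We now let $\kappa$ depend on the cover. Call two labelings
\textit{equivalent} if one is obtained from the other by writing the
same operators $U,D$ in a basis $\{\tau(v)v\mid v\in W\}$, where
$\tau(v)>0$.

\begin{prop}\label{P:gauge}
Let $W$ be irreducible and simply-laced. Suppose that $DU-UD$ is
diagonal, that all labels $\kappa$ are positive, and that
$\mu(\id,s)\ne0$ for all $s\in S$. Then the labeling is equivalent to
one with $U=U_k$, where all $k_s>0$.
\end{prop}

\begin{proof}
The \textit{weight} of a saturated weak chain is the product of its
labels $\kappa$. For a polygon $xW_{\{s,t\}}$ with shortest element
$x$, let $\rho_x(s,t)$ be the weight of its maximal chain starting with
$s$, divided by the weight of the one starting with $t$. We first show
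that this does not depend on $x$.

For $r\in S$ let $X_r=\{v\mid rv>v\}$, a lower ideal in the weak order.
If $v<vs$ both lie in $X_r$, then \eqref{E:parallel} gives
\begin{equation*}
\kappa(rv,rvs)\,\mu(vs,rvs)=\kappa(v,vs)\,\mu(v,rv).
\end{equation*}
By induction, $\mu(v,rv)\ne0$ for all $v\in X_r$. Left multiplication
by $r$ therefore changes the weight of a chain in $X_r$ by a factor
that depends only on its two ends. Now let $y\ne\id$ be the shortest
element of $yW_{\{s,t\}}$, choose $r$ with $ry<y$, and put $x=ry$. Then
$x$ is the shortest element of $xW_{\{s,t\}}$, and this coset lies in
$X_r$. Hence $\rho_y(s,t)=\rho_x(s,t)$. By induction on length, all
these ratios have a common value $\rho(s,t)>0$.

Since the diagram is a tree, we may choose $k_s>0$ with
$\rho(s,t)=k_s/k_t$ whenever $s$ and $t$ are adjacent. For a reduced
word $\mathbf{i}$, let $[\mathbf{i}]$ be the product of the numbers
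$\kappa(v,vs)/k_s$ along the corresponding chain from $\id$. A move
$sts\to tst$ does not change $[\mathbf{i}]$, and a commutation
$st\to ts$ divides it by $\rho(s,t)$.

We claim that $\rho(s,t)=1$ for all commuting $s\ne t$. First let
$1,2,3$ denote consecutive nodes of a path in the diagram. Consider the
two sequences of moves
\begin{align*}
121321&\to212321\to213231\to231231\\
&\to231213\to232123\to323123,\\[2pt]
121321&\to123121\to123212\to132312\to312312\\
&\to312132\to321232\to321323\to323123.
\end{align*}
The first uses each of $13\to31$ and $31\to13$ once. The second uses
$13\to31$ three times and $31\to13$ once. So $\rho(1,3)^2=1$, and
$\rho(1,3)=1$ by positivity.

Next let $s,t$ be adjacent and let $r$ be a third generator commuting
with both. We can pass from $rsts$ to $tstr$ by making the braid move
either last or first. This gives
$\rho(r,s)^2\rho(r,t)=\rho(r,t)^2\rho(r,s)$, so that
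$\rho(r,s)=\rho(r,t)$. The claim follows by induction on the distance
between the two nodes.

Any two reduced words of an element $v$ are connected by braid moves
and commutations \cite[Theorem 3.3.1]{BB}. So $\tau(v)=[\mathbf{i}]$
depends only on $v$, and $\kappa(v,vs)=k_s\tau(vs)/\tau(v)$. In the
basis $\{\tau(v)v\}$, the weak labels are the $k_s$.
\end{proof}

\begin{thm}\label{T:positive}
Let $W$ be irreducible and simply-laced, of rank at least three. Let
$(U,D)$ be an $\slt$-pair in which all weak labels are positive and
$\mu(\id,s)\ne0$ for all $s\in S$. Then $W$ is a symmetric group, and
the labeling is equivalent to that of Example \ref{X:GG} or to its
image under the diagram automorphism. In particular, no positive
labeling of the weak and strong orders gives an $\slt$-pair in types
$D_n$ $(n\ge4)$, $E_6$, $E_7$ or $E_8$.
\end{thm}

\begin{proof}
By Proposition \ref{P:gauge} we may assume that $U=U_k$ with all
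$k_s>0$. By Theorem \ref{T:main}, $W=S_n$, and after applying the
diagram automorphism if necessary, $k_i=\delta i$ for some $\delta>0$.
Passing to the basis $\{\delta^{\ell(v)}v\}$ makes $\delta=1$. Remark
\ref{R:unique} now identifies $D$.
\end{proof}

\begin{remark}
Allowing weak labels to vanish leads to a different problem. Any
symmetric chain decomposition of the weak order gives a solution of
\eqref{E:sl2} supported on its chains, and our results say nothing
about the existence of such decompositions.
\end{remark}

\subsection{Other differential coefficients}
Fomin \cite{Fo} also considers the relation
\begin{equation}\label{E:r}
(DU-UD)\,v=r_{\ell(v)}\,v
\end{equation}
for a sequence $(r_j)$ of \textit{differential coefficients}.

\begin{prop}\label{P:linear}
Let $W$ be irreducible of rank at least four, and not of type $D_4$. If
$(U_k,D)$ satisfies \eqref{E:r}, then $r_j=\eta(N-2j)$ for some
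$\eta\in\C$. Consequently, if the $r_j$ are not all zero, then $W$ and
$k$ are as in Theorem \ref{T:main}(3).
\end{prop}

\begin{proof}
Lemma \ref{L:opposite} uses only that $DU-UD$ is diagonal, and
\eqref{E:diag} now holds with right side $r_{\ell(v)}$. The diagram has
two nodes $s,t$ at distance at least three. Every generator $u$
commutes with an element of $\{s,t\}\setminus\{u\}$. So the alternating
sum over a square $xW_{\{s,t\}}$ with shortest element $x$ gives
$r_j-2r_{j+1}+r_{j+2}=0$, where $j=\ell(x)$. Every $j$ with
$0\le j\le N-2$ occurs, and hence $r_j=\eta(N-2j)+\eta'$. Both $DU-UD$
and the operator $v\mapsto(N-2\ell(v))v$ have trace zero, so $\eta'=0$.
If $\eta\ne0$, then $(U_k,\eta^{-1}D)$ is an $\slt$-pair.
\end{proof}

By Proposition \ref{P:gauge}, it follows that no positive labeling
satisfies \eqref{E:r} in types $D_n$ $(n\ge5)$, $E_6$, $E_7$ or $E_8$,
since positivity forces $r_0>0$.

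\begin{ex}
Proposition \ref{P:linear} fails in rank three. Let $W=S_4$ and
$\xi=\sqrt5-1$, so that $\xi^2+2\xi=4$, and take $k=(1,\xi,1)$. Label a
strong cover according to the letters exchanged and the sides on which
the intermediate letters lie, as in the proof of Proposition
\ref{P:A3}. Such labels satisfy \eqref{E:P}. Take
\begin{gather*}
\mu_{12}=\mu_{23}=\mu_{34}=\xi,\qquad
\mu_{13}^L=\mu_{13}^R=\mu_{24}^L=\mu_{24}^R=2,\\
\mu_{14}^{LL}=\mu_{14}^{RR}=\xi+\xi^2,\qquad
\mu_{14}^{LR}=\mu_{14}^{RL}=\xi+2.
\end{gather*}
Evaluating $\sum_s k_sg_s(v)$ at each permutation gives \eqref{E:r}
with
\begin{equation*}
(r_0,\dotsc,r_6)=(4,\,2\xi,\,\xi^2,\,0,\,-\xi^2,\,-2\xi,\,-4).
\end{equation*}
\end{ex}

\end{document}
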